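\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pd}{\partial}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Hyperbolic knots with prescribed bridge spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that every sequence of integers $n_0>n_1>\dots>n_h=1$ with
  $h\geq1$ is the sequence of genus $g$ bridge numbers of infinitely
  many hyperbolic knots in $S^3$, all of tunnel number $h$.  For
  splittings with at least one bridge, this characterizes the bridge
  spectra of knots: the only relation among the bridge numbers is the
  one given by meridional stabilization.  In particular, the spectrum
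  of a hyperbolic knot can have any number of gaps, at prescribed
  genera and of prescribed orders.
\end{abstract}

\section{Introduction}
For a knot $K\subset S^3$, let $b_g(K)$ be the least number of bridges
of $K$ with respect to a genus $g$ Heegaard surface~\cite{Doll}.
Following Zupan~\cite{Zupan}, we set $b_g(K)=0$ when $K$ can be
isotoped into such a surface, and we call
\[ \mathbf{b}(K)=(b_0(K),b_1(K),b_2(K),\dots) \]
the \defn{bridge spectrum} of $K$.  Tubing a bridge surface along a
bridge, or \defn{meridional stabilization}, gives
\begin{equation}\label{eq:decrease}
  b_{g+1}(K)\leq b_g(K)-1\qquad\text{whenever } b_g(K)>0.
\end{equation}
A drop by $d\geq2$ is called a \defn{gap} of order $d$.

Zupan asked which decreasing sequences of positive integers arise in
this way, and so far only special families have been understood.  A
knot with a bridge sphere of high distance has no gaps, by work of
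Tomova~\cite{Tomova}.  High distance splittings of larger genus
produce one large gap~\cite{JT,MMS,Tomova}.  Zupan computed the
spectra of many iterated torus knots and found arbitrarily many gaps,
and Owad~\cite{Owad} treated cables of $2$-bridge knots and certain
pretzel knots.  In answer to a question of Rieck and Zupan, Bowman,
Taylor, and Zupan~\cite{BTZ} found hyperbolic twisted torus knots with
two large gaps.  For these knots they computed $b_0$ and estimated
$b_1$.  We prove that all of the positive bridge numbers can be
prescribed exactly.

\begin{theorem}\label{thm:main}
  Let $h\geq1$ and let $n_0>n_1>\dots>n_h=1$ be integers.  There are
  infinitely many hyperbolic knots $K\subset S^3$ with
  \[ \mathbf{b}(K)=(n_0,n_1,\dots,n_h,0,0,\dots). \]
  These knots have tunnel number $h$.
\end{theorem}

A bridge splitting is often required to have at least one bridge, as
in~\cite[Section 2]{BTZ}.  The resulting invariant is
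$b_g^+(K)=\max\{b_g(K),1\}$, and for it Theorem~\ref{thm:main} solves
the realization problem completely.

\begin{corollary}\label{cor:characterization}
  A sequence $(n_g)_{g\geq0}$ of positive integers equals
  $(b_g^+(K))_{g\geq0}$ for some knot $K\subset S^3$ if and only if
  \[ n_{g+1}\leq\max\{n_g-1,1\}\qquad\text{for all } g. \]
  When $n_0\geq2$, the knot can be taken to be hyperbolic.
\end{corollary}

It also removes every restriction on gaps.

\begin{corollary}\label{cor:gaps}
  Let $A$ be a finite set of nonnegative integers, and choose an
  integer $d_g\geq2$ for each $g\in A$.  There are infinitely many
  hyperbolic knots $K$ with $b_g(K)-b_{g+1}(K)=d_g$ for all $g\in A$
  and with no other gaps.
\end{corollary}

For instance, $(100,99,98,1,0,\dots)$ is a bridge spectrum, so the
early terms of a spectrum need give no sign of a later gap.  We do not
address the separate question of when the last entry $1$ in
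Theorem~\ref{thm:main} can be replaced by $0$.

Our knots come from the boundary of a zigzag band by twisting along
two families of circles.  Disks bounded by the first family cut the
knot into a chain of loops, and twisting along the second family makes
the loops link one another.  We group the loops into \defn{runs}, in
such a way that a surface of genus $g$ cannot separate two of the
first several runs.  A genus $g$ surface meeting $K$ fewer than $2n_g$
times must miss one of these runs, and so it has a preferred side.  We
show that the preferred side cannot change during a sweepout, although
it is different at the two ends.

The use of a preferred side is modeled on the tangles of Robertson and
Seymour~\cite{RobertsonSeymour}, which Lunel and de
Mesmay~\cite{LdM} adapted to sweepouts of knots by spheres.  Here
linking numbers make the choice sensitive to genus.  To carry it out
we first make the twisting circles level.  That step combines Gabai's
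thin position~\cite{Gabai} with an arc count in the manner of Gordon
and Litherland~\cite{GL}.  Closely related arguments appear
in~\cite{Rieck}, \cite{BGL}, and~\cite[Lemmas 2.3 and 3.3]{BTZ}.

Section~\ref{sec:prelim} collects definitions and general lemmas.  The
knots are constructed in Section~\ref{sec:construction}, and their
bridge surfaces in Section~\ref{sec:upper}.  We level the twisting
circles in Section~\ref{sec:level}, and Section~\ref{sec:lower}
contains the lower bounds and the proofs of the results above.

\section{Preliminaries}\label{sec:prelim}
Surfaces are compact and orientable.  We write $N(\cdot)$ for a
regular neighborhood, $M_L$ for the exterior of a link $L$, and
$\Delta(\cdot,\cdot)$ for the distance between two slopes on a torus.
For $b\geq1$, a \defn{$(g,b)$-splitting} of a knot $K$ is a genus $g$
Heegaard splitting in which $K$ meets each handlebody in $b$ trivial
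arcs.  It shows that the tunnel number $t(K)$ is at most $g+b-1$.  A
knot lying in a genus $g$ Heegaard surface has a $(g,1)$-splitting.

A \defn{sweepout} of genus $g$ is a function $f\colon S^3\to[-1,1]$
such that $f^{-1}(\pm1)$ are spines of the handlebodies of a genus $g$
Heegaard splitting, and $f$ is the projection
$\Sigma\times(-1,1)\to(-1,1)$ on the rest.  We write
$\Sigma_t=f^{-1}(t)$, and we assume that $\Sigma_t$ bounds a standard
thin neighborhood of a spine when $t$ is near $\pm1$.  A set is
\defn{level} if it lies in some $\Sigma_t$.

A $(g,b)$-splitting of $K$ gives a sweepout in which $K$ meets every
$\Sigma_t$ transversely in $2b$ points and meets the spines in
finitely many points.  We call this a \defn{$(g,b)$-sweepout} for $K$.
A \defn{$(g,0)$-sweepout} is one with $K\subset f^{-1}(-1)$; it exists
when $t(K)<g$.

We use Thurston's hyperbolization theorem for Haken manifolds and his
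hyperbolic Dehn filling theorem~\cite{Thurston}.  The latter says that
filling some cusps of a hyperbolic manifold $X$, avoiding finitely
many slopes on each, gives a hyperbolic manifold.  Its volume is less
than that of $X$, and tends to that of $X$ as the slopes go to
infinity.  We also need the following two results.

\begin{theorem}[\cite{CGLS}, Chapter 1]\label{thm:slopes}
  A hyperbolic $3$-manifold with one cusp contains essential surfaces
  with at least two distinct boundary slopes.
\end{theorem}

\begin{theorem}[\cite{MR,RieckSedgwick}; see \cite{MS}, Theorem
  5.8]\label{thm:persist}
  Let $K$ be a hyperbolic knot.  There are finite sets of slopes
  $\mathcal N$ and $\mathcal H$ such that $M_K(\alpha)$ and $M_K$ have
  the same Heegaard genus whenever $\alpha\notin\mathcal N$ and
  $\Delta(\alpha,\sigma)\neq1$ for all $\sigma\in\mathcal H$.
\end{theorem}

For a surface $F$, put $a(F)=6\operatorname{genus}(F)+3|\pd F|$.  This
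bounds the number of disjoint, pairwise nonparallel essential arcs in
$F$.  The next lemma is a variant of~\cite[Lemma 2.3]{BTZ}.

\begin{lemma}\label{lem:count}
  Let $X$ be a hyperbolic link exterior and $T$ a component of
  $\pd X$.  Let $P$ and $Q$ be transverse properly embedded surfaces,
  with $Q$ essential, whose boundary curves on $T$ are essential and
  meet minimally.  If every arc of $P\cap Q$ with an endpoint on $T$
  is essential in $Q$, then
  \[ |\pd P\cap\pd Q\cap T|\leq4\,a(P)\,a(Q). \]
\end{lemma}
\begin{proof}
  For $x\in\pd P\cap\pd Q\cap T$, let $e_x$ be the arc of $P\cap Q$
  starting at $x$, oriented away from $x$.  As $Q$ is essential, $e_x$
  is not properly homotopic into $\pd X$.  In particular it is
  essential in $P$.  If the inequality fails, there are $x\neq x'$
  such that $e_x$ and $e_{x'}$ are parallel, as oriented arcs, in both
  $P$ and $Q$.

  Move $e_x$ to $e_{x'}$ in $P$ and then back in $Q$.  Its initial
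  point traces a loop in $T$.  This loop is essential, since lifts of
  a curve of $\pd P$ and a curve of $\pd Q$ to the universal cover of
  $T$ cross at most once.  So a nontrivial element of $\pi_1(X)$
  preserves the two boundary planes of the universal cover of $X$
  which are joined by a lift of $e_x$.  These planes are distinct,
  which is impossible in a hyperbolic manifold.
\end{proof}

\begin{lemma}\label{lem:reframe}
  Let $k$ be a knot in a closed surface $\Sigma\subset S^3$.  Let $E$
  be a disk transverse to $\Sigma$, with interior disjoint from $k$,
  such that $\pd E$ lies in $\Sigma$ and crosses $k$ exactly once.
  Then isotopies supported near $E$ carry $k$ to curves in $\Sigma$
  with every integral surface slope.
\end{lemma}
\begin{proof}
  Thicken $E$ to a ball $E\times I$ with $\pd E\times I\subset\Sigma$.
  Dehn twisting $k$ along $\pd E$ replaces an arc in the boundary of
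  this ball by another with the same endpoints.  The rest of $k$
  misses the ball, so this is an isotopy of $k$.

  Let $\theta$ be the Seifert form of $\Sigma$ and put $e=\pd E$.
  Then $\theta(e,e)=0$.  One pushoff of $k$ misses $E$, so one of
  $\theta(k,e)$ and $\theta(e,k)$ is $0$ and the other is $\pm1$.
  Hence $\theta(k+ie,k+ie)=\theta(k,k)\pm i$ for all integers $i$.
\end{proof}

Now let a link be in Morse position for the standard height function.
A \defn{clasp} is a cylinder $D^2\times[t_0,t_1]$, with level slices,
which meets the link in two arcs hooked together once in the standard
way.  One arc, $\alpha$, has a single maximum and ends on the bottom.
The other, $\alpha'$, has a single minimum and ends on the top.

\begin{lemma}\label{lem:clasp}
  Let $K\cup U_0\cup\dots\cup U_{g-1}$ be a link in Morse position,
  where the knot $K$ has $R\geq2$ minima and each $U_a$ has one.
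  Suppose there is a clasp with $\alpha\subset K$ and
  $\alpha'\subset U_0$.  Then after any Dehn surgery on the $U_a$, the
  knot $K$ has a $(g,R-1)$-splitting.
\end{lemma}
\begin{proof}
  Pull all other maxima above $t_1$ and all other minima below $t_0$,
  along monotone arcs missing the cylinder.  The link then meets the
  ball $H_-$ below $t_0$ and the ball $H_+$ above $t_1$ in trivial
  tangles.  Form $V$ from $H_-$ by drilling out the arcs of
  $U_1,\dots,U_{g-1}$ and attaching the $1$-handle $N(\alpha)$.  This
  is a genus $g$ handlebody.  The arc $\alpha$ joins two different
  arcs of $K\cap H_-$, so $K\cap V$ consists of $R-1$ trivial arcs,
  just as in a meridional stabilization.

  Removing $N(\alpha)$ from the slab between $t_0$ and $t_1$ leaves a
  collar of $\pd H_+$ with a $1$-handle attached.  The cocore of this
  handle is a bridge disk for $\alpha$, and $\alpha'$ runs along its
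  core.  So the complement $W$ of $V$ is $H_+$ with $g$ handles
  attached along the lower arcs of $U_0,\dots,U_{g-1}$.  It follows
  that $W$ is a boundary connected sum of the solid tori $N(U_a)$ and
  a ball containing $R-1$ trivial arcs of $K$.  This description
  survives any surgery on the $U_a$.
\end{proof}

\section{Construction of the knots}\label{sec:construction}
Fix $n_0>\dots>n_h=1$, and set
\[ R_0=n_0,\qquad R_a=n_a+1\quad(1\leq a\leq h). \]
Thus $R_0\geq R_1>\dots>R_h=2$.  In $\mathbb R^3\subset S^3$ consider
the band
\[ B=\{(x,\cos\pi x,z):0\leq x\leq R_0,\ |z|\leq1\}, \]
its core $J=B\cap\{z=0\}$, and the unknot $K_*=\pd B$.  Choose heights
$1>y_0>\dots>y_{h-1}>-1$.  For $0\leq a\leq h-1$, let $U_a$ be the
boundary of the rectangle
\[ [0,R_a]\times\{y_a\}\times[-2,0], \]
and let $U=\bigcup U_a$.  The \defn{front side} of $U_a$ is its side
in the plane $z=0$.  It pierces $B$ once over each interval $(k-1,k)$
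with $1\leq k\leq R_a$; see Figure~\ref{fig:zigzag}.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[xscale=1.5,yscale=1.3]
    \draw[very thick,domain=0:6,samples=200] plot (\x,{cos(180*\x)});
    \draw (0,.5) node[left]{$U_0$} -- (6,.5);
    \draw (0,0) node[left]{$U_1$} -- (5,0);
    \draw (0,-.5) node[left]{$U_2$} -- (3,-.5);
    \node[right] at (6,1) {$J$};
  \end{tikzpicture}
  \caption{The plane $z=0$ for the sequence $(6,4,2,1)$.  The band is
    perpendicular to the page, and each $U_a$ closes up behind it.
    The colors of the loops, run by run, are
    $012\,|\,210\,|\,012\,|\,10\,|\,01\,|\,0$.}
  \label{fig:zigzag}
\end{figure}

Let $v_0,\dots,v_m$ be the points of $U\cap J$ from left to right, and
let $e_j\subset J$ be the arc from $v_{j-1}$ to $v_j$.  At an interior
point of $e_j$ choose a small disk $D_j$ transverse to $J$, which
meets $B$ in a full cross-section and misses the rectangles.  It is
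punctured twice by $K_*$.  Put $c_j=\pd D_j$, $C=\bigcup c_j$, and
$D=\bigcup D_j$.  Then $C\cup U$ is an unlink.  Let
\[ L=K_*\cup C\cup U. \]

A \defn{rung} is an arc in $D_j$, or in a parallel copy of $D_j$,
joining the two punctures.  It is unique up to isotopy in that disk.
Adding one rung for each $j$ turns $K_*$ into a ladder, which is a
chain of \defn{loops} $\ell_0,\dots,\ell_m$.  Up to isotopy, $\ell_i$
bounds the piece of $B$ containing $v_i$.  We give $\ell_i$ the
\defn{color} $a$ if $v_i\in U_a$.  A loop of color $a$ has linking
number $\pm1$ with $U_a$ and $0$ with the other components of $U$.

For $1\leq k\leq R_0$, the \defn{run} $\rho_k$ is the union of the
loops $\ell_i$ for which $v_i$ lies over $(k-1,k)$.  Each run is
connected and contains a rung.  For $a<h$,
\begin{equation}\label{eq:runs}
  \text{if $k\leq R_a$, then $\rho_k$ contains one loop of each color
    $0,\dots,a$.}
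\end{equation}
In particular $\rho_1$ and $\rho_2$ contain every color.

Let $G=e_1\cup\dots\cup e_m\cup U$, and let $G_0$ be the planar graph
$G\cap\{z=0\}$.

\begin{lemma}\label{lem:graph}
  The exterior of $G$ is a handlebody, and $G_0$ remains connected
  when any one or two of the edges $e_j$ are deleted.
\end{lemma}
\begin{proof}
  Sliding one end of each arc $U_a\setminus G_0$ along the front side
  turns $G$ into a connected planar graph with trivial loops attached.
  This proves the first claim.  For the second, note that every $v_i$
  lies on a front side, which settles the case $h=1$.  If $h\geq2$,
  then $R_{h-1}\geq3$, so $J$ contains three disjoint edge paths each
  meeting every front side.
\end{proof}

\begin{prop}\label{prop:hyperbolic}
  The link $L$ is hyperbolic.
\end{prop}
\begin{proof}
  \emph{Step 1: $D\cap M_L$ is incompressible, hence
    $\pi_1$-injective.}  A compressing disk would combine with a
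  subdisk of some $D_j$ to form a sphere.  By parity the subdisk
  contains both punctures.  Using a rung on each side of $D_j$, we see
  that the sphere separates $\ell_0,\dots,\ell_{j-1}$ from
  $\ell_j,\dots,\ell_m$.  By Lemma~\ref{lem:graph} some color $a$
  occurs in both lists.  Then $U_a$ misses the sphere and links a loop
  on each side of it, which is impossible.

  \emph{Step 2: if a sphere $F$ misses $C\cup U$ and meets $K_*$
    transversely at most twice, then $C\cup U$ lies on one side of
    $F$.}  Take a counterexample with $|F\cap D|$ minimal.  Suppose
  some circle of $F\cap D$ encloses at most one puncture in $D$.
  Surgery along an innermost such circle gives two spheres, each
  meeting $K_*$ at most twice, and one of them is a smaller
  counterexample.  A circle enclosing both punctures has linking
  number zero with $K_*$.  It therefore bounds a disk in
  $F\setminus K_*$, contrary to Step 1.  So $F\cap D=\emptyset$.

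  Now $F$ meets at most one loop, so it misses $\rho_1$ or $\rho_2$.
  That run has a loop linking each $U_a$, so $U$ lies on one side of
  $F$.  Each $D_j$ meets a loop which misses $F$ and links some $U_a$.
  Hence $C$ lies on the same side.

  It follows that $M_L$ is irreducible.  Indeed, a splitting sphere
  could only separate $K_*$ from the unlink $C\cup U$, and then $c_j$
  would bound a disk in $M_L$, contrary to Step 1.

  \emph{Step 3: $M_L$ is atoroidal.}  We use the following
  observation.  Suppose a sphere meets $L$ in exactly two points, on
  an unknotted component $k$, and has $L\setminus k$ on one side.
  Tubing the sphere along an arc of $k$ gives a torus with a solid
  torus on each side.  One of these has $k$ as a core, and
  $L\setminus k$ lies entirely in one of them.  So the torus is
  compressible or $\pd$-parallel in $M_L$.

  Let $T\subset M_L$ be an essential torus, isotoped so that no circle
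  of $T\cap D$ bounds a disk in $T$ or in $D\cap M_L$.  If some circle
  encloses one puncture, surger $T$ along an innermost one.  Step 2
  and the observation give a contradiction.  So all circles of
  $T\cap D_j$ are parallel to $c_j$, and we may assume that they miss
  $B$.  After a further isotopy, each circle of $T\cap B$ encloses a
  single point $v_i$.

  Suppose there is such a circle, around $v_i\in U_a$.  It is a
  meridian of $U_a$, so it is not homologous to any $\pm c_j$.
  Disjoint essential curves on $T$ are parallel, so
  $T\cap D=\emptyset$.  Surgery along an innermost circle around $v_i$
  gives a sphere which meets $U_a$ twice and misses the connected set
  $K_*\cup D$.  Every other component of $U$ links a loop, so
  $L\setminus U_a$ lies on one side.  The observation again gives a
  contradiction.

  Thus $T$ misses $B\cup U$.  The complement of $B\cup D\cup U$ is an
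  open handlebody by Lemma~\ref{lem:graph}, so $T$ meets some $D_j$.
  Let $D'\subset D_j$ be the innermost subdisk, and let $Y$ be the
  side of $T$ missing $G$.  Then $Y\cup N(D')$ is a ball meeting $G$
  in a subarc of $e_j$.  This subarc is unknotted, as $e_j$ lies on a
  cycle of the planar graph $G_0$.  Hence $Y$ is a solid torus with
  longitude $\pd D'$.  For $i\neq j$, Lemma~\ref{lem:graph} gives a
  cycle of $G$ containing $e_i$ but not $e_j$.  It links $c_i$ but not
  $\pd D'$, so $c_i\not\subset Y$.  Since $T$ is incompressible,
  $Y\cap L=c_j$.  The outermost annulus of $D_j$ joins $c_j$ to a
  longitude of $Y$.  So $c_j$ is a core of $Y$ and $T$ is
  $\pd$-parallel, a contradiction.

  Finally, $D_1\cap M_L$ is an essential pair of pants which misses
  $\pd N(U)$.  It could be neither vertical nor horizontal in a
  Seifert fibration.  Thurston's theorem now shows that $M_L$ is
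  hyperbolic.
\end{proof}

Fix $p>0$ so large that $1/p$ filling of $M_L$ along every $U_a$ gives
a hyperbolic manifold $X$.  Let $K=K_q$ be the image of $K_*$ after
$1/p$ surgery on every $U_a$ and $1/q$ surgery on every $c_j$.  These
surgeries are twists along disjoint disks, so $K$ is a knot in $S^3$.
We keep the names $D_j$ and $c_j$, and the terms rung, loop, and run,
after twisting.  Thus $X=M_{K\cup C}$.  By the Dehn filling theorem,
the knots $K_q$ are hyperbolic for large $q$ and have infinitely many
different volumes.

\begin{lemma}\label{lem:linking}
  Two disjoint loops of $K$ have linking number $\pm p$ if they have
  the same color, and $0$ otherwise.
\end{lemma}
\begin{proof}
  Twisting along $C$ only twists the band, after which the two loops
  still bound disjoint disks.  Twisting along $U_a$ changes their
  linking number by $\pm p$ times the product of their linking numbers
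  with $U_a$.
\end{proof}

Let $T_j=\pd N(c_j)\subset\pd X$, and let $\lambda_j$ be the slope of
$D_j$ on $T_j$.

\begin{lemma}\label{lem:Q}
  For each $j$ there is a connected essential surface $Q_j\subset X$
  which has boundary on $T_j$, of some slope $\sigma_j\neq\lambda_j$.
\end{lemma}
\begin{proof}
  Fill the other cusps of $X$ to get a hyperbolic manifold.  By
  Theorem~\ref{thm:slopes} it contains a connected essential surface
  with boundary slope different from $\lambda_j$.  Isotope this
  surface to meet the cores of the filling solid tori minimally, and
  intersect it with $X$.
\end{proof}

\section{Upper bounds on the bridge numbers}\label{sec:upper}

\begin{prop}\label{prop:upper}
  The knot $K$ has a $(g,n_g)$-splitting for $0\leq g\leq h$.
\end{prop}
\begin{proof}
  We examine $L$ with respect to functions $y+\psi(x)$, each of which
  is carried to the standard height function by a shear.  Twisting
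  along a level disk just inserts full twists into the strands
  crossing it, and creates no critical points.  For each function
  below, we can slide $D_j$ to a point of $e_j$ where $J$ is not
  horizontal and then tilt $D_j$ to be level.

  For $g=0$ take $\psi=0$, so that all the rectangles are level.
  After a small perturbation, $K_*$ has one critical point at each end
  of $J$ and two at each of its $R_0-1$ interior extrema.  So $K$ has
  a position with $R_0=n_0$ maxima.

  Now let $1\leq g\leq h$, and let $r\geq2$ be the largest even
  integer with $r\leq R_g$.  The arc $J$ ascends over $[r-1,r]$.
  Choose $\delta>0$ so small that $J$ lies above the height $y_0$ over
  $[r-\delta,r]$.  Let $\psi$ be nondecreasing, with $\psi=0$ for
  $x\leq r-\delta$ and $\psi'>\pi$ for $x\geq r-\delta/2$.  For the
  new height function, $J$ ascends over all of $[r-1,R_0]$.  Its
  minima are at $x=1,3,\dots,r-1$, so $K_*$ has $r$ minima.

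  For $g\leq a<h$, retract the right end of the rectangle of $U_a$
  into the region $x\leq r-\delta$, where it is level.  If
  $R_a\leq r$, this does not disturb $K_*$.  The only other case is
  $a=g$ and $R_g=r+1$.  Then exactly one strand of $K_*$ passes
  through the part being retracted, and we drag it along as a thin
  finger on the line $y=y_g$, $z=-1$.  Height is monotone on this
  line, so the finger adds one maximum and one minimum.  In all cases
  $K_*$ now has $R_g$ minima.

  For $a<g$, tilt $U_a$ slightly so that its height increases strictly
  with $x$.  It then has a single minimum, at its left end.  The left
  end of $B$ carries a maximum of $K_*$, and the first point $v_0$
  lies on $U_0$.  Retracting the left ends of $B$ and $U_0$ almost to
  $v_0$ turns this maximum and the minimum of $U_0$ into a clasp.

  Perform the twists along $C$ and along the $U_a$ with $a\geq g$.
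  Lemma~\ref{lem:clasp}, applied to the remaining surgeries, gives a
  splitting of genus $g$ with $R_g-1=n_g$ bridges.
\end{proof}

\section{Leveling the twisting circles}\label{sec:level}

\begin{prop}\label{prop:level}
  The following holds for all sufficiently large $q$.  Let $f$ be a
  sweepout of genus $g\leq h$ which either is a $(g,b)$-sweepout for
  $K$ with $0\leq b\leq n_0$, or has $K$ level.  Then $C$ can be
  isotoped in the complement of $K$ so that each $c_j$ is level, with
  surface slope $\lambda_j$.
\end{prop}
\begin{proof}
  Put $N=3(h+n_0+m)$, and let $\mu_j$ be the filling slope $1/q$ on
  $T_j$.  The manifold $X$ and the surfaces $Q_j$ do not depend on
  $q$, and $\sigma_j\neq\lambda_j$.  So for large $q$ we have
  \begin{equation}\label{eq:large}
    \Delta(\mu_j,\sigma_j)-\Delta(\lambda_j,\sigma_j)>4N\,a(Q_j)
    \qquad\text{for all } j.
  \end{equation}

  Consider positions of $C$, up to isotopy in the complement of $K$,
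  in which $C$ misses the spines and each component is either level or
  Morse with distinct critical values.  First minimize the total
  number of maxima, a level component counting zero.  Then minimize
  the number of pairs consisting of a minimum and a higher maximum of
  the same component.

  \emph{Step 1: every component is level.}  Suppose not.  Among the
  components which are not level, choose $c=c_j$ with
  $w=\max_t|c\cap\Sigma_t|$ as large as possible.  The value $w$ is
  attained between two consecutive critical points of $c$, a minimum
  at height $t_0$ and a maximum at height $t_1>t_0$.  Realize $X$ by
  removing thin standard tubes around $K\cup C$, and let
  $I\subset(t_0,t_1)$ be a slightly smaller closed interval.  For
  $t\in I$ the surface $\Sigma_t$ meets $T_j$ in $w$ curves of slope
  $\mu_j$.  Arrange that the boundary of $Q=Q_j$ meets these curves
  minimally.  Arrange also that over $I$ the functions $f|Q$ and
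  $f|\pd Q$ are Morse, with all critical values distinct.

  A \defn{high disk} at a regular level $t\in I$ is a disk in $Q$
  bounded by an arc of $Q\cap\Sigma_t$ and an arc of $\pd Q\cap T_j$
  whose interior is above $\Sigma_t$.  \defn{Low disks} are defined
  similarly.  The interior of such a disk may meet $\Sigma_t$ in
  circles.  As in~\cite[Section 4]{Gabai}, we may isotope $Q$ to
  contain the small vertical half-disks at the two extrema.  There is
  then a low disk at the bottom of $I$ and a high disk at the top.

  A high or low disk guides an isotopy of an arc of
  $c\setminus\Sigma_t$ into $\Sigma_t$, in the complement of the rest
  of $K\cup C$.  If a high disk and a low disk occur at the same
  level, they are disjoint, and we can perform both isotopies.  If the
  two arcs of $c$ share both endpoints, $c$ becomes level.  If they
  share one, their union can be perturbed to a monotone arc.  If they
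  share none, perturb them to have a single maximum just below $t$ and
  a single minimum just above $t$.  Each case contradicts minimality.

  Suppose next that a high disk and a low disk occur on the two sides
  of one critical level.  Both of their arcs must run through the
  tangency, for otherwise one disk would persist across it.  The
  tangency is not on $\pd Q$: on one side of a boundary tangency, all
  arcs near it end on a torus other than $T_j$.  So it is a saddle.
  The two arcs do not have the same pair of endpoints, since each
  curve of $\pd Q\cap T_j$ crosses the level more than twice.  They
  therefore share exactly one endpoint, and at the critical level the
  two disks fit together along an arc to form a single disk.  This
  disk guides an isotopy of two consecutive arcs of $c$ into the
  level, which again contradicts minimality.

  Consequently some generic level $t\in I$ has neither kind of disk.
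  Put $P=\Sigma_t\cap X$.  An arc of $P\cap Q$ which ends on $T_j$ and
  is inessential in $Q$ would enclose an outermost one, giving a high
  or low disk.  So Lemma~\ref{lem:count} applies.  By the choice of
  $c$, the surface $P$ has at most $w$ boundary curves on each $T_i$.
  It has at most $2n_0$ on $\pd N(K)$.  As $w\geq2$, we get
  $a(P)\leq6h+6n_0+3mw\leq Nw$.  Hence
  \[ w\,\Delta(\mu_j,\sigma_j)\leq|\pd P\cap\pd Q\cap T_j|
     \leq4Nw\,a(Q_j), \]
  contrary to~\eqref{eq:large}.

  \emph{Step 2: the surface slopes.}  Put the $c_j$ at distinct
  levels, none of which contains $K$.  Suppose that
  $c_j\subset\Sigma_t$ has surface slope $\sigma\neq\lambda_j$.  Then
  $\sigma=\lambda_j+i\mu_j$ with $i\neq0$, so
  $\Delta(\sigma,\sigma_j)>4N\,a(Q_j)$ by~\eqref{eq:large}.  The
  surface $P=\Sigma_t\cap X$ has two boundary curves of slope $\sigma$
  on $T_j$, and $a(P)\leq2N$.  Make $Q_j$ transverse to $P$, with
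  minimal intersection on $T_j$.  By Lemma~\ref{lem:count}, some arc
  of $P\cap Q_j$ with ends on $T_j$ is inessential in $Q_j$.

  An outermost such arc cuts off a disk whose boundary crosses one of
  the two annuli of $T_j\setminus\pd P$ from side to side.  Extend it
  through the adjacent half of $N(c_j)$.  The result is a disk with
  boundary in $\Sigma_t$ which meets $K\cup C$ only at one point,
  where its boundary crosses $c_j$.  By Lemma~\ref{lem:reframe} we can
  change the surface slope of $c_j$ to $\lambda_j$ without moving the
  other components.
\end{proof}

From now on $q$ is large enough for Proposition~\ref{prop:level}.  We
use the proposition in the following form.  A vertical annulus through
the level curve $c_j$ gives it the framing $\lambda_j$.  So, after
changing $f$ by an ambient isotopy fixing $K$, we may assume:

\begin{itemize}
\item[$(\ast)$] There is a product neighborhood $D\times[-1,1]$,
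  meeting $K$ in product arcs, such that for each $j$ the circles
  $c_j\times\{s\}$ are level, at distinct heights.
\end{itemize}

Write $D^s=D\times\{s\}$.  For each $t$, almost every $D^s$ is
transverse to $\Sigma_t$ and has boundary disjoint from $\Sigma_t$.

\section{Lower bounds and proof of the main theorem}\label{sec:lower}
Let $F\subset S^3$ be a closed connected surface of genus $\gamma$,
transverse to $K$.  We call $F$ \defn{small} if
\[ \gamma\leq h\qquad\text{and}\qquad|F\cap K|<2n_\gamma. \]
A \defn{surgery} on a closed surface will mean a compression along a
disk $E$ which meets the surface exactly in $\pd E$ and meets $K$
transversely at most once.  We allow $\pd E$ to be inessential.

\begin{lemma}\label{lem:small}
  Every component obtained by surgery on a small surface is small.
\end{lemma}
\begin{proof}
  A nonseparating surgery lowers the genus by one and adds at most two
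  points of $K$, and $n_{\gamma-1}\geq n_\gamma+1$.  A separating
  surgery gives two components of genus at most $\gamma$.  Neither
  meets $K$ more than $|F\cap K|$ times.  Indeed, if $E$ meets $K$,
  then together they meet $K$ in $|F\cap K|+2$ points and each meets
  it at least twice.
\end{proof}

For the next two lemmas, fix a system of rungs in some $D^s$.

\begin{lemma}\label{lem:side}
  Let $F$ be a small surface of genus $\gamma$ which misses the rungs.
  Then $F$ misses at least one of $\rho_1,\dots,\rho_{R_\gamma}$, and
  at least two if $\gamma\geq1$.  Those which it misses all lie on the
  same side of $F$.
\end{lemma}
\begin{proof}
  Each loop meets $F$ an even number of times, and each point of
  $F\cap K$ lies on only one loop.  So $F$ meets at most $n_\gamma-1$
  runs.  The first claim follows from the definition of $R_\gamma$.

  If $\gamma=h$, then $F$ misses $K$ and the second claim is clear.
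  Let $\gamma<h$, and suppose that $\rho_k$ and $\rho_l$, with
  $k,l\leq R_\gamma$, lie in opposite sides $Y$ and $Y'$ of $F$.
  By~\eqref{eq:runs} each contains loops of colors $0,\dots,\gamma$.
  By Lemma~\ref{lem:linking} the matrix of linking numbers between
  these two sets of loops is nonsingular.  So $H_1(Y;\mathbb Q)$ has
  dimension at least $\gamma+1$.  But the first homology of a side of
  a genus $\gamma$ surface in $S^3$ has dimension $\gamma$.
\end{proof}

We call the side given by Lemma~\ref{lem:side} the \defn{heavy side}
of $F$.  The other side is the \defn{light side}, denoted $A(F)$.

If $F$ misses two systems of rungs, lying in $D^s$ and $D^{s'}$, they
give the same heavy side.  For $s=s'$ this is immediate, since the
runs meet $K$ in the same arcs.  For $s\neq s'$, use both systems at
once.  This inserts an uncolored loop between each two consecutive
colored ones.  Let $\rho_k^\circ$ be the chain from the first to the
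last colored loop of the $k$th run.  The proof above shows that the
$\rho_k^\circ$ with $k\leq R_\gamma$ which miss $F$ all lie on one
side.  If the $k$th run of either system misses $F$, then so does
$\rho_k^\circ$, and the two lie on the same side.

Let $Y\subset S^3$ be a compact $3$-dimensional submanifold whose
boundary components are small and miss the rungs.  Using indicator
functions, define
\[ \varepsilon(Y)=\one_Y+\sum_{F}\one_{A(F)}\pmod 2, \]
where $F$ ranges over the components of $\pd Y$.  Crossing a component
of $\pd Y$ changes exactly two terms.  So this function is constant on
$S^3\setminus\pd Y$, and we regard $\varepsilon(Y)$ as an element of
$\mathbb Z/2$.  When $\pd Y$ is connected, $\varepsilon(Y)=1$ says
that $Y$ is its heavy side.

\begin{lemma}\label{lem:invariance}
  Let $E$ be a surgery disk for $\pd Y$ which misses the rungs, and
  obtain $Y'$ from $Y$ by adding or removing $N(E)$.  Then
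  $\varepsilon(Y')=\varepsilon(Y)$.
\end{lemma}
\begin{proof}
  Let $F$ be the component of $\pd Y$ containing $\pd E$, and let
  $\gamma$ be its genus.  We claim that some $\rho_k$ with
  $k\leq R_\gamma$ misses $F\cup E$.  If $\gamma\geq1$, two such runs
  miss $F$, and $E$ meets at most one of them.  If $\gamma=0$, take
  any such run missing $F$.  The disk $E$ separates the side of $F$
  containing it, so each loop of the run meets $E$ an even number of
  times, hence not at all.

  The components which replace $F$ are small, and their genera
  $\gamma'$ satisfy $R_{\gamma'}\geq R_\gamma\geq k$.  So $\rho_k$ is
  on the heavy side of each of them, as well as of $F$.  Evaluate
  $\varepsilon(Y)$ and $\varepsilon(Y')$ at a generic point of
  $\rho_k$.  The terms for $F$ and its replacements vanish there, and
  all other terms agree.
\end{proof}

\begin{prop}\label{prop:lower}
  The knot $K$ has no $(g,b)$-sweepout with $g\leq h$ and
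  $0\leq b<n_g$.
\end{prop}
\begin{proof}
  Suppose that $f$ is one, and arrange $(\ast)$.  Every $\Sigma_t$ is
  small.  Let $V_t=f^{-1}[-1,t]$.  Call $s$ \defn{good} for $t$ if
  $D^s$ is transverse to $\Sigma_t$ and both its boundary and its
  punctures miss $\Sigma_t$.  Almost every $s$ is good for a given
  $t$.

  For good $s$, the set $\Sigma_t\cap D^s$ consists of circles.
  Surger along all those enclosing at most one puncture, innermost
  first, using the subdisks of $D^s$ which they bound.  This turns
  $V_t$ into a submanifold $V_t^s$ with small boundary components.
  Each remaining circle encloses both punctures of its disk, so we can
  choose rungs in $D^s$ missing $\pd V_t^s$.  Thus
  $\varepsilon(V_t^s)$ is defined.

  This value does not depend on $s$.  Indeed, let $s'\neq s$ also be
  good, and form $Y$ by doing the surgeries in both $D^s$ and
  $D^{s'}$.  By Lemma~\ref{lem:invariance},
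  $\varepsilon(V_t^s)=\varepsilon(Y)$ when we use the rungs in $D^s$,
  and $\varepsilon(V_t^{s'})=\varepsilon(Y)$ when we use those in
  $D^{s'}$.  The two systems give the same heavy sides to the
  components of $\pd Y$.  So we may write $\varepsilon(t)$ for the
  common value.

  If $s$ is good for $t$, it is good for all nearby $t'$, and an
  isotopy preserving $K$ and $D^s$ carries $V_t$ to $V_{t'}$.  Hence
  $\varepsilon(t)$ is locally constant, and so constant on $(-1,1)$.

  Now choose $s$ so that $D^s$ is in general position with respect to
  the spines.  For $t$ near $-1$, the handlebody $V_t$ meets $D^s$ in
  small disks, each containing at most one puncture.  So $V_t^s$ is a
  disjoint union of handlebodies missing $D^s$.  None of them contains
  a run, because every run contains a rung.  Each is therefore the
  light side of its boundary, and $\varepsilon(t)=0$.  For $t$ near
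  $1$, the same reasoning applies to the components of the complement
  of $V_t^s$, and gives $\varepsilon(t)=1$.  This is a contradiction.
\end{proof}

In particular $K$ has no $(h,0)$-sweepout, so $t(K)\geq h$.  The
$(h,1)$-splitting of Proposition~\ref{prop:upper} gives the reverse
inequality.  Thus
\begin{equation}\label{eq:tunnel}
  t(K)=h.
\end{equation}

\begin{prop}\label{prop:nonzero}
  The knot $K$ does not lie in a Heegaard surface of genus $h$.
\end{prop}
\begin{proof}
  Suppose that $K$ lies in a level $\Sigma$ of a genus $h$ sweepout,
  and arrange $(\ast)$.  Choose $D^s$ transverse to $\Sigma$ with
  boundary missing $\Sigma$.  Each puncture lies on a circle of
  $\Sigma\cap D^s$.

  Suppose first that the two punctures of some disk lie on different
  circles.  One of these circles bounds a subdisk whose interior
  misses $K$.  By Lemma~\ref{lem:reframe}, $K$ can be placed in
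  $\Sigma$ with any integral surface slope $\sigma$.  Choose $\sigma$
  outside the set $\mathcal H$ of Theorem~\ref{thm:persist}.
  Infinitely many slopes $\alpha$ satisfy $\Delta(\alpha,\sigma)=1$,
  and all but finitely many of them satisfy the hypotheses of that
  theorem.  Surgery along such a slope reglues the two handlebodies by
  a power of a Dehn twist, so $M_K(\alpha)$ has Heegaard genus at most
  $h$.  Then so does $M_K$, contrary to~\eqref{eq:tunnel}.

  Otherwise the two punctures of the $j$th disk lie on a single circle
  $\omega_j$, for every $j$.  Take a subarc of $\omega_j$ as the rung,
  and push it off $\omega_j$ to both sides in $\Sigma$.  The loops
  become disjoint simple closed curves in $\Sigma$ which miss $D^s$.
  By Lemma~\ref{lem:linking}, the $h$ loops of $\rho_1$ and the $h$
  loops of $\rho_2$ have a nonsingular linking matrix.  So each of
  these two families is independent in $H_1(\Sigma;\mathbb Q)$ and
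  spans a Lagrangian subspace.

  Let $\omega$ be the circle $\omega_j$ between $\rho_1$ and $\rho_2$.
  It misses the loops of $\rho_1$, so its class lies in their span.
  It bounds a disk in $D^s$, so it has linking number zero with the
  loops of $\rho_2$.  Its class is therefore zero, and $\omega$
  separates $\Sigma$.  Since $K$ crosses $\omega$ only at the two
  punctures, the two families lie on opposite sides of $\omega$.  Each
  side then has genus at least $h$.  This gives $h\geq2h$, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For large $q$ the knots $K=K_q$ are hyperbolic, they represent
  infinitely many knot types, and they have tunnel number $h$
  by~\eqref{eq:tunnel}.  Propositions~\ref{prop:upper}
  and~\ref{prop:lower} give $b_g^+(K)=n_g$ for $g\leq h$.  For $g<h$
  we have $n_g\geq2$, so $b_g(K)=n_g$.  Proposition~\ref{prop:nonzero}
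  gives $b_h(K)=1$, and the later terms vanish by~\eqref{eq:decrease}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:characterization}]
  The condition is necessary by~\eqref{eq:decrease}.  A sequence
  satisfying it decreases strictly until it reaches $1$ and is
  constant afterwards.  It is realized by the unknot if $n_0=1$, and
  by Theorem~\ref{thm:main} otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
  Choose $h\geq1$ larger than every element of $A$, and put $d_g=1$
  for $g\notin A$.  Apply Theorem~\ref{thm:main} to the sequence
  defined by $n_h=1$ and $n_g=n_{g+1}+d_g$.
\end{proof}

\end{document}
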